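\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage[all]{xy}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{basicsetup}[theorem]{Basic Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shX}{\mathcal{X}}
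\newcommand{\foD}{\mathfrak{D}}
\newcommand{\foE}{\mathfrak{E}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foV}{\mathfrak{V}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title{Capped curves and the intrinsic mirror ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
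\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{GS}, Gross and Siebert construct the mirror of a log Calabi--Yau
pair, or of a degeneration of such pairs, by writing down its coordinate
ring. The ring has a basis of theta functions $\vartheta_p$, indexed by the
integral points of a cone complex. Its structure constants $N^A_{p_1p_2r}$
count rational punctured curves of class $A$ with two inputs, of contact
orders $p_1$ and $p_2$, and one output, of contact order $-r$, which is
constrained to a point. Their main theorem says that this product is
associative with unit $\vartheta_0$. We give a short proof of that theorem.
It covers both the nef or anti-nef case and the log Calabi--Yau case, over a
point or over a curve, with no additional hypothesis.

One would like to argue as for quantum cohomology \cite{KM},\cite{Be}, by
comparing two fibres of the map from a moduli space of four-pointed curves to
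$\ol M_{0,4}$. The obstacle lies in the stack $\foM$ of constrained maps to
the Artin fan, whose fundamental class defines the invariants. This stack is
reducible and non-reduced, and entire components of it can lie over one
boundary point of $\ol M_{0,4}$. The proof in \cite{GS} overcomes this with
logarithmic base changes depending on two large parameters, a tropical
analysis selecting the node at which to split, a comparison of point
constraints in different strata, and vanishing theorems for two kinds of
tails.

We need none of these, because $\foM$ turns out to be a divisor in an
\emph{integral} stack. The proof of associativity has three steps.
\begin{enumerate}
\item Attach a three-pointed $\PP^1$, the \emph{cap}, at the output. The
tropical part of the point constraint says precisely that the map to the
Artin fan extends over the cap and sends it generically to the open point.
This realizes $\foM$ as a boundary divisor of an integral stack $\foE$ of
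ordinary, unpunctured log maps.
\item Pull back the boundary points of $\ol M_{0,4}$ to $\foE$, where they
give linearly equivalent Cartier divisors. Each is a sum of terms indexed by
the contact order $u$ of a node.
\item Split at this node, and push the virtual class of the far side forward
to the stack $\foE'$ of the near side \emph{before} restricting to capped
curves. For non-negative $u$ the stack $\foE'$ is integral. The result is then
a multiple of its fundamental class, and at the generic point the multiple is
$N_{p_1p_2u}$ by definition. For other $u$ the result vanishes, since the
dimension of $\foE'$ is too small.
\end{enumerate}
In the non-minimal log Calabi--Yau case the same dimension count also disposes
of the nodes leading out of the Kontsevich--Soibelman skeleton. Once
associativity is known, the statement about the unit reduces to
$\vartheta_0^2=\vartheta_0$. This holds because no non-constant curve
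contributing to $\vartheta_0^2$ meets a general point constraint, so forgetful
maps for punctured curves are not needed either.

We take only definitions from \cite{GS}. The results we quote are the
foundations of punctured maps \cite{ACGS} and of intersection theory on
stacks, on which \cite{GS} also rests; they are listed in \S\ref{sec:review}.
The theorem is stated in \S\ref{sec:statement}. Step (1) is carried out in
\S\ref{sec:cap}, steps (2) and (3) in \S\ref{sec:assoc}, and the unit is
treated in \S\ref{sec:unit}.

\medskip

The closest earlier work besides \cite{GS} is Johnston's proof of
associativity for simple normal crossings pairs \cite{J2}. It transports the
WDVV relation for root stacks, used by Tseng and You \cite{TY}, through the
comparison theorem of Battistella, Nabijou and Ranganathan \cite{BNR} and the
birational invariance of punctured invariants \cite{J1}, and it adapts a
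vanishing argument from \cite{GS}. We use neither root stacks nor modifications
of the target. For affine log Calabi--Yau varieties, associative mirror
algebras have also been defined by other means, by Keel and Yu \cite{KY}, by
Keel, White and Yu \cite{KWY}, and by Budur \cite{Bu}. Herr, Holmes and Spelier
\cite{HHS} prove splitting theorems for pierced logarithmic invariants, which
we do not use.

Several ideas below are borrowed. Computing a degree on the dense open part of
a stack of maps to an Artin fan is the method of Abramovich and Wise \cite{AW}.
Pushing forward from one side of a node to the other occurs in
\cite[\S7.3]{GS}, where the target is the reducible stack $\foM$, and the sign
of the discrepancies is exploited in \cite[\S\S7.3--7.4]{GS}. That a puncture is
one branch of a node is the motivating example of \cite{ACGS}, and trees of
rational curves attached to an output disk appear in \cite{Bu}.
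Lemma~\ref{lem:empty} adapts the classical proof that a variety with a volume
form is not uniruled, see \cite[IV.1]{Ko}.

\medskip

\emph{Notation:} The underlying stack of a log stack $Y$ is $\ul Y$, its log
structure is $\alpha\colon\shM_Y\to\shO_Y$, and $\bar m\in\ol\shM_Y$ is the image
of $m\in\shM_Y$. Base log schemes are fine and saturated (fs). All curves have
genus zero, and all punctured maps are pre-stable in the sense of \cite{ACGS}.
We write $\Mbf_l$ for the smooth stack of pre-stable $l$-pointed curves, with
the log structure given by the divisor of singular curves. It has dimension
$l-3$. A log curve over $W$ is the same as a log morphism $W\to\Mbf_l$
\cite{Ka}.

\section{The ring and the main theorem}
\label{sec:statement}

The hypotheses in this section are those of \cite[\S\S1.1--1.2]{GS}.

\begin{basicsetup}
\label{setup:X}
Let $\kk$ be an algebraically closed field of characteristic zero. Let $S$ be
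either $\Spec\kk$ or a smooth non-complete curve with the divisorial log
structure of one point $s_0$. Let $X$ be a connected Zariski fs log scheme and
$g\colon X\to S$ a projective log smooth morphism. Assume that global sections
generate $\ol\shM_X^{\gp}\otimes\QQ$. We put $n=\dim X$, write
$\Theta=\Theta_{X/\kk}$ for the log tangent bundle, and abbreviate
$c_1(\Theta)\cdot A$ to $c_1(A)$.

The cones of the tropicalization $\Sigma(X)$ correspond to the strata of $X$.
For an integral point $r\in\Sigma(X)(\ZZ)$, let $\sigma_r$ be the smallest cone
containing $r$, let $Z_r^\circ$ be its stratum, with closure $Z_r$, and let $Q_r$
be the stalk of $\ol\shM_X$ along $Z_r^\circ$. Thus $r$ is a homomorphism
$\langle r,\cdot\rangle\colon Q_r\to\NN$ which vanishes only at $0$.
\end{basicsetup}

\begin{basicsetup}
\label{setup:P}
Let $H_2(X)$ be a finitely generated group of curve classes, such as
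$1$-cycles modulo numerical equivalence. We require that the class of a stable
map be locally constant in families, that a stable map of torsion class be
constant and of class $0$, and that stable maps of fixed class, genus and
number of markings form a stack of finite type. Let $P\subseteq H_2(X)$ be a
finitely generated saturated monoid containing the classes of all stable maps,
such that $P^\times$ is the torsion subgroup of $H_2(X)$. Let $I\subseteq P$ be
an ideal with finite complement, and put $S_I=\kk[P]/I$.
\end{basicsetup}

\begin{basicsetup}
\label{setup:B}
We assume that one of the following holds.
\begin{itemize}
\item[(N)] $c_1(\Theta)$ is nef or anti-nef. In this case put $B=|\Sigma(X)|$.
\item[(CY)] $\ul X$ is smooth, its log structure comes from a simple normal
crossings divisor $\sum_iD_i$, and a numerical equivalence
$-c_1(\Theta_{X/S})\equiv\sum_ia_iD_i$ with $a_i\in\QQ_{\ge0}$ is given. If $S$
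is a curve, we subtract from $\sum_ia_iD_i$ the largest multiple of the
numerically trivial divisor $g^*(s_0)$ which keeps all $a_i\ge0$. In this case
$B$ is the Kontsevich--Soibelman skeleton, the union of the cones all of whose
rays correspond to divisors with $a_i=0$.
\end{itemize}
In both cases $B(\ZZ)=B\cap\Sigma(X)(\ZZ)$.
\end{basicsetup}

The numbers $N^A_{p_1p_2r}\in\QQ$ of \cite{GS} are recalled in
Definition~\ref{def:N}. The two cases of the following statement are the two
main theorems of \cite{GS}.

\begin{theorem}[Gross--Siebert]
\label{thm:main}
In either case \textup{(N)} or \textup{(CY)}, the sums
\begin{equation}
\label{eq:product}
\vartheta_{p_1}\cdot\vartheta_{p_2}
=\sum_{r\in B(\ZZ)}\ \sum_{A\in P\setminus I}N^A_{p_1p_2r}\,t^A\vartheta_r
\end{equation}
are finite, and they make $R_I=\bigoplus_{p\in B(\ZZ)}S_I\vartheta_p$ a
commutative and associative $S_I$-algebra with unit $\vartheta_0$.
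\end{theorem}

\section{Review of the foundations}
\label{sec:review}

From now on $X$ is regarded as log smooth over $\Spec\kk$. The morphism $g$
serves only to provide properness.

\subsection{The Artin fan}
\label{sub:fan}
Let $\shX$ be the Artin fan of $X$, see \cite[\S2.2]{ACGS0}. The morphism
$X\to\shX$ is strict and smooth, with relative tangent bundle $\Theta$. The stack
$\shX$ has a Zariski open cover by the stacks
$\shA_Q=[\Spec\kk[Q]/\Spec\kk[Q^{\gp}]]$, where $Q$ runs over the stalks of
$\ol\shM_X$ along the strata. The zero cone gives the \emph{open point} of $\shX$.
A morphism from a fine log scheme $Y$ to $\shA_Q$ is the same as a homomorphism
$Q\to\Gamma(Y,\ol\shM_Y)$ \cite[Prop.~5.17]{Ol}. In particular, log morphisms to
$\shX$ have no automorphisms and can be glued along open covers.

For $r\in\Sigma(X)(\ZZ)$, let $T_r$ be the fibre of $\ul X\to\ul\shX$ over the
torus-fixed point of $\Spec\kk[Q_r]$. It is a torsor over $Z_r^\circ$ under a
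torus, so it is a smooth irreducible variety of dimension $n$. A point of $T_r$
is a point $z\in Z_r^\circ$ with a homomorphism
$\zeta\colon\shM_{X,z}\to\kk^\times$ extending the evaluation of units at $z$.
A local section $m$ of $\shM_X$ therefore gives an invertible function
$\zeta(m)$ on an open subset of $T_r$. One sees in a toric chart that
$\dlog m\mapsto\dlog\zeta(m)$ identifies the pull-back of
$\Omega_X=\Theta^\vee$ with $\Omega_{T_r}$.

\subsection{Punctured maps}
A \emph{contact order} is an element of the set
$\operatorname{colim}_{\sigma\in\Sigma(X)}N_\sigma$, where $N_\sigma$ is the
lattice of $\sigma$. The contact order of a punctured map at a puncture, or at
a branch of a node, is locally constant in families \cite[\S2.4]{ACGS}. We call
a contact order \emph{non-negative} if it has a representative in some
$N_\sigma\cap\sigma$. All its representatives then lie in their cones, and the
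non-negative contact orders are identified with the points of $\Sigma(X)(\ZZ)$.

If a stack $\foY$ carries a family of punctured maps to $\shX$ with a
distinguished puncture or nodal section, evaluation there defines
\[
\foY^{\ev}=\foY\times_{\ul\shX}\ul X.
\]
This is smooth of relative dimension $n$ over $\foY$. We write $\gamma^{\ev}$
for the flat pull-back of a class $\gamma$ on $\foY$.

\begin{theorem}[Abramovich--Chen--Gross--Siebert]
\label{thm:ACGS}
Let $\bu=(u_1,\ldots,u_l)$ be a tuple of contact orders and $A\in H_2(X)$.
\begin{enumerate}
\item Punctured maps to $\shX$ with contact orders $\bu$ are represented, over
fs log schemes, by a log algebraic stack $\foM(\shX,\bu)$ locally of finite
type. The morphism $\foM(\shX,\bu)\to\Mbf_l$ is idealized log \'etale, and is log
\'etale if all $u_i$ are non-negative.
\item Stable punctured maps to $X$ with contact orders $\bu$ and class $A$ form
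a Deligne--Mumford stack $\scrM(X,\bu,A)$, which is proper over the stack of
ordinary stable maps to $\ul X$.
\item If $f$ is such a map and $\shL_m$ is the line bundle associated to
$m\in\Gamma(X,\ol\shM_X^{\gp})$, then
$\deg f^*\shL_m=-\sum_i\langle u_i,m\rangle$.
\item Let $\foD$ be the stack of objects of $\foM(\shX,\bu)$ with a nodal section
$q$, where the contact order at $q$ and the distribution of the punctures over
the two sides of $q$ are fixed. Restriction to the two sides gives punctured
maps with opposite contact orders at $q$, and the resulting morphism
$\foD^{\ev}\to\foM(\shX,\bu')^{\ev}\times\foM(\shX,\bu'')^{\ev}$ is finite and
representable. Here all evaluations are at $q$.
\end{enumerate}
\end{theorem}

In \cite{ACGS}, see Theorems~A and 3.25 for (1), Theorems~A, 3.12 and 3.18 for
(2), Corollary~2.30 for (3), and Proposition~5.2, Corollary~5.15 and Theorem~C
for (4).

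We note two consequences. First, a complete connected curve in $X$ lies in a
fibre of $g$, so $\scrM(X,\bu,A)$ is proper over $\ul S$. Second, an fs log stack
which is log \'etale over $\Mbf_l$ is normal of pure dimension $l-3$, and the
preimage of the locus of smooth curves is dense in it. An idealized log \'etale
stack over $\Mbf_l$ is locally \'etale over a closed substack of such a stack.
Hence, for every $\bu$,
\begin{equation}
\label{eq:singular}
\text{the locus of singular curves in $\foM(\shX,\bu)$ has dimension $<l-3$.}
\end{equation}

\subsection{Chow groups}
\label{sub:chow}
We use Kresch's Chow groups \cite{Kr} with rational coefficients. For stacks
locally of finite type, these are the limits over open substacks of finite type
\cite[App.~A]{BS}. Our stacks have affine stabilizers, so they are stratified by
global quotients \cite[Prop.~3.5.9]{Kr}. We have $A_j(\foY)=0$ for $j>\dim\foY$.
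The degree of a class of non-zero dimension is understood to be $0$.

Virtual pull-backs include the Gysin maps of regular local immersions. They
commute with one another, with flat pull-back and with projective push-forward
\cite[Thms.~4.1, 4.3]{Ma}. Push-forward exists more generally for proper
morphisms of Deligne--Mumford type. It commutes with flat pull-back, and it is
surjective for surjective morphisms of stacks of finite type
\cite[B.17--B.19]{BS}.

We will commute virtual pull-back with $\pi_*$ when $\pi\colon\scrG\to\foY$
factors through a finite morphism $\scrG\to\foY\times_{\ul S}\scrN$, with $\scrN$
a Deligne--Mumford stack proper over $\ul S$. This reduces to the projective
case. Indeed, we may take $\foY$ of finite type, and Chow's lemma gives a proper
surjection $Y\to\scrN$ from a scheme projective over $\ul S$. Then
$\rho\colon\scrG\times_{\scrN}Y\to\scrG$ and $\pi\circ\rho$ are projective, and
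$\rho_*$ is surjective.

\subsection{Obstruction theories}
\label{sub:obs}
Since $X\to\shX$ is strict, a punctured map to $X$ is a punctured map to $\shX$
together with a \emph{lift} of its underlying morphism to $\ul X$. Let $\foY$
carry a family of punctured maps to $\shX$, with lifts prescribed along $j$
punctures $x_1,\ldots,x_j$. Let $\varepsilon\colon\scrY\to\foY$ be the stack of
stable lifts of class $A$ taking the prescribed values. It has a perfect
obstruction theory, compatible with base change, which is dual to the derived
push-forward of $f^*\Theta(-x_1-\cdots-x_j)$ \cite[Thm.~B]{ACGS}. Thus
$\varepsilon^!$ raises dimension by $c_1(A)+(1-j)n$. We use the two standard
compatibilities of this obstruction theory \cite[\S4.2, \S5.3]{ACGS}, in the
form given by functoriality of virtual pull-back \cite[Thm.~4.8]{Ma}.
\begin{itemize}
\item[(V1)] Form $\foY^{\ev}$ at a further puncture. Then $\scrY$ is also the
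stack of lifts over $\foY^{\ev}$ with one more prescribed value, and the
corresponding virtual pull-back of $\gamma^{\ev}$ equals $\varepsilon^!\gamma$.
\item[(V2)] Form $\foY^{\ev}$ at a nodal section $q$. Let $\varepsilon'$ and
$\varepsilon''$ denote the stacks over $\foY^{\ev}$ of stable lifts of the two
sides, of classes $A'$ and $A''$, with the value at $q$ also prescribed. Then
$\scrY$ is the disjoint union over $A=A'+A''$ of their fibre products over
$\foY^{\ev}$, and on each of these
$\varepsilon^!\gamma=\varepsilon'^!\varepsilon''^!\gamma^{\ev}$.
\end{itemize}

\section{The invariants $N^A_{p_1p_2r}$ and capped curves}
\label{sec:cap}

\subsection{The point constraint}
\label{sub:constraint}
Let $\bu=(u_1,\ldots,u_k)$ be contact orders, $k\ge1$, and let
$r\in\Sigma(X)(\ZZ)$. We consider curves with punctures
$x_1,\ldots,x_k,x_{\out}$. The letter $w$ denotes a local coordinate at
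$x_{\out}$, and also the corresponding section of $\shM_C$.

\begin{definition}
\label{def:M}
An object of $\foM(\bu;r)$ over $W$ consists of a punctured map
$f\colon C^\circ\to\shX$ over $W$ with contact orders $u_1,\ldots,u_k,-r$, and an
$\shO_W^\times$-equivariant map $dw\mapsto e_w$ from the sheaf of generators of
the conormal bundle of $x_{\out}$ to $\shM_W$. We require that $\alpha(e_w)=0$,
and that near $x_{\out}$ the map $f$ be the morphism to $\shA_{Q_r}$ given by
\begin{equation}
\label{eq:trop}
m\longmapsto\langle r,m\rangle(\bar e_w-\bar w).
\end{equation}
We write $\scrM(\bu;r,A)$ for the stack over $\foM(\bu;r)$ of all stable lifts of
class $A$.
\end{definition}

The restriction of $e_w/w$ to $x_{\out}$ does not depend on $w$. Hence
$m\mapsto(e_w/w)^{\langle r,m\rangle}$ lifts $f|_{x_{\out}}$ canonically to the
torus-fixed point of $\Spec\kk[Q_r]$, and evaluation at $x_{\out}$ gives
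\begin{equation}
\label{eq:triv}
\foM(\bu;r)^{\ev}=\foM(\bu;r)\times T_r.
\end{equation}
We obtain a morphism $\ev\colon\scrM(\bu;r,A)\to T_r$, whose fibre over $\zeta$ we
denote by $\scrM(\bu;r,A)_\zeta$. Explicitly, if $\zeta$ lies over $z$, a lift $f$
has value $\zeta$ when $f(x_{\out})=z$ and
\begin{equation}
\label{eq:constraint}
f^\flat(m)|_{x_{\out}}=\zeta(m)\,(e_w/w)^{\langle r,\bar m\rangle}
\qquad\text{for all }m\in\shM_{X,z}.
\end{equation}

These are the moduli spaces of \cite[\S3]{GS}, with the fibre products written
out. To see this, recall that a morphism $W\to B\GG_m^\dagger$ is a
$\GG_m$-torsor with an equivariant map to $\shM_W$ whose image is killed by
$\alpha$. The evaluation space $\scrP(X,r)$ of \cite{GS} is
$\ul Z_r\times B\GG_m$, with the sub-log structure of $Z_r\times B\GG_m^\dagger$
consisting of the sections $m\,w^{\langle r,\bar m\rangle}$; here $w$ is a section
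of the universal torsor. A punctured map defines a morphism to $\scrP(X,r)$ by
means of $f(x_{\out})$, the conormal bundle of $x_{\out}$, and
\[
m\,w^{\langle r,\bar m\rangle}\longmapsto
\big(f^\flat(m)\,w^{\langle r,\bar m\rangle}\big)\big|_{x_{\out}}.
\]
The point constraints $B\GG_m^\dagger\to\scrP(X,r)$ at $z\in Z_r^\circ$ are given by
$m\,w^{\langle r,\bar m\rangle}\mapsto\zeta(m)\,w^{\langle r,\bar m\rangle}$, for
$\zeta\in T_r$ over $z$. The stack $\scrM(X,\beta,z)$ of \cite{GS} is the fs fibre
product of these two morphisms. It thus classifies pairs $(f,e_w)$ satisfying
\eqref{eq:constraint}, and equals $\scrM(\bu;r,A)_\zeta$. The stack
$\foM^{\ev}(\shX,\beta,z)$ of \cite{GS} is the same fibre product with $\shX$ in
place of $X$. Morphisms to $\shX$ are determined on ghost sheaves, so
\eqref{eq:constraint} becomes \eqref{eq:trop} and this stack is $\foM(\bu;r)$.
The obstruction theory used in \cite{GS} for
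\[
\varepsilon\colon\scrM(\bu;r,A)_\zeta\longrightarrow\foM(\bu;r)
\]
is that of \S\ref{sub:obs}, with the value at $x_{\out}$ prescribed.

In particular, our stacks are algebraic. Letting $\zeta$ vary exhibits
$\scrM(\bu;r,A)$ as the fs fibre product with $T_r\times B\GG_m^\dagger$ over
$\scrP(X,r)$. An fs fibre product is finite over the ordinary one
\cite[III.2.1.5]{Og}, which here is $\scrM(X,(\bu,-r),A)\times_{\ul Z_r}T_r$. So
$\scrM(\bu;r,A)$ is Deligne--Mumford and $\ev$ is proper.

\subsection{The ambient stack}

\begin{definition}
Consider punctured maps to $\shX$ with punctures $x_1,\ldots,x_k$ of contact
orders $\bu$, and two further markings $o,o'$ of contact order $0$. Let
\[
\foE(\bu)\subseteq\foM(\shX,(\bu,0,0))
\]
be the open substack where $o$ maps to the open point and $o,o'$ lie on the same
irreducible component. We call this component the \emph{root}.

A node $q$ divides the curve into a \emph{near side}, containing the root, and a
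\emph{far side}. We write $u_q$ for the contact order of the near side at $q$,
and $J_q$ for the set of $i$ such that $x_i$ is on the far side.
\end{definition}

\begin{lemma}
\label{lem:root}
A map $f$ in $\foE(\bu)$ sends the non-special points of the root to the open
point. If $x$ is a puncture or node on the root and $y$ is a coordinate on the
root at $x$, then the contact order $s$ of the root at $x$ is non-negative. Near
$x$, the map $f$ is the morphism to $\shA_{Q_s}$ given by
$m\mapsto\langle s,m\rangle\bar y$.
\end{lemma}

\begin{proof}
Near any geometric point $x$ of the root, $f$ is given by a homomorphism
$\phi\colon Q\to\ol\shM_{C^\circ,x}$ with $\phi^{-1}(0)=0$, where $Q$ is the stalk of
$\ol\shM_{\shX}$ at $f(x)$. The generic point $\eta$ of the root maps to the open
point, because $o$ does. So the image of $\phi$ lies in the kernel of
$\ol\shM_{C^\circ,x}\to\ol\shM_{C^\circ,\eta}$. This kernel is $0$ at a non-special
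point and $\NN\bar y$ at a node. It is also $\NN\bar y$ at a puncture, since a
puncturing contains no negative multiple of $\bar y$. Hence $Q=0$ at a
non-special point, and otherwise $\phi=\langle s,\cdot\rangle\bar y$ with $s$ in
the interior of $\Hom(Q,\NN)$.
\end{proof}

\begin{proposition}
\label{prop:E}
If all $u_i$ are non-negative, then $\foE(\bu)$ is normal and integral of
dimension $k-1$, and its locus of smooth curves is the dense open substack
$M_{0,k+2}$. Otherwise $\dim\foE(\bu)<k-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:root}, a family of smooth curves carries exactly one map of the
required kind if all $u_i$ are non-negative, and none otherwise. Now apply
Theorem~\ref{thm:ACGS}(1) in the first case and \eqref{eq:singular} in the
second.
\end{proof}

For $J\subseteq\{1,\ldots,k\}$ and a contact order $u$, let
\[
\iota\colon\foD_{J,u}\longrightarrow\foE(\bu)
\]
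be the stack of objects with a nodal section $q$ such that $J_q=J$ and $u_q=u$.
The disjoint union of these over all $u$ is the base change of the gluing
morphism $\Mbf_{|J|+1}\times\Mbf_{k-|J|+3}\to\Mbf_{k+2}$. It is therefore finite and
unramified over $\foE(\bu)$, and it is locally the zero locus of the smoothing
parameter of $q$. If all $u_i$ are non-negative, this parameter is not a
zero-divisor, by Proposition~\ref{prop:E}. In that case $\foD_{J,u}$ has pure
dimension $k-2$.

\subsection{Capping}

\begin{proposition}
\label{prop:cap}
Suppose that $s$ and the $u_i$ with $i\notin J$ are non-negative, and put
$U=M_{0,k-|J|+3}$ and $\bu_J=(u_i)_{i\in J}$. The open substack of $\foD_{J,s}$ on
which the near side is smooth is isomorphic to
\[
U\times\foM(\bu_J;s).
\]
The two factors record the near side and the far side, with $q=x_{\out}$ on the
latter. If $y$ is the coordinate on the near side with values $0,1,\infty$ at
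$q,o',o$, then $y=e_w/w$ in the log structure at $q$.
\end{proposition}

\begin{proof}
We compare objects over an fs log scheme $W$, starting with the curves. Under the
gluing morphism, the log structure of $\Mbf_{k+2}$ pulls back to the sum of the
log structures of the two factors and a rank one log structure for $q$. The last
is given by the tensor product of the two conormal lines at $q$, with the zero
map to $\shO$. The conormal line of the near side is trivialized by $dy$. So a log
curve over $W$ with node $q$ and smooth near side amounts to a morphism $W\to U$,
a log curve structure on the far side, and a map $dw\mapsto e_w$ as in
Definition~\ref{def:M}. The relation at the node is $yw=e_w$.

Now fix such a curve. By Lemma~\ref{lem:root}, there is exactly one possibility
for the map to $\shX$ in a neighbourhood of the near side, and near $q$ it is
$m\mapsto\langle s,m\rangle\bar y$. Since $\bar y=\bar e_w-\bar w$, the restriction
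of any such map to the far side satisfies \eqref{eq:trop} with $r=s$. Conversely,
a punctured map on the far side satisfying \eqref{eq:trop} agrees with
$m\mapsto\langle s,m\rangle\bar y$ on a punctured neighbourhood of $q$, so it glues
uniquely to a map on the whole curve. These constructions are mutually inverse,
because a pre-stable puncturing is determined by the map.
\end{proof}

Take $J=\{1,\ldots,k\}$ and $s=r$. Then $U$ is a point, and we obtain the
\emph{capping morphism}
\[
\kappa\colon\foM(\bu;r)\longrightarrow\foE(\bu).
\]
It identifies $\foM(\bu;r)$ with an open and closed substack of the base change of
the morphism $\Mbf_{k+1}\to\Mbf_{k+2}$ attaching a three-pointed $\PP^1$. The
latter is a regular local immersion of codimension one, so it defines a Gysin map
$\kappa^!$ for classes on any stack over $\foE(\bu)$. If $\bp$ is a tuple of
non-negative contact orders, then $\foM(\bp;r)$ is locally a Cartier divisor in
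$\foE(\bp)$. It then has pure dimension $k-2$, and
\begin{equation}
\label{eq:kappa}
\kappa^![\foE(\bp)]=[\foM(\bp;r)].
\end{equation}
Through $\kappa$, we also use $u_q$ and the term ``far side'' for nodes of curves
in $\foM(\bu;r)$.

\subsection{The invariants}

\begin{definition}[{\cite[\S3.5]{GS}}]
\label{def:N}
For $p_1,p_2,r\in\Sigma(X)(\ZZ)$ and $A\in H_2(X)$, choose $\zeta\in T_r$ and put
\[
N^A_{p_1p_2r}=\deg\varepsilon^![\foM(p_1,p_2;r)],
\]
the degree being taken on $\scrM(p_1,p_2;r,A)_\zeta$. It is zero unless
$c_1(A)=0$.
\end{definition}

\begin{lemma}
\label{lem:degree}
The number $N^A_{p_1p_2r}$ does not depend on $\zeta$. If $c_1(A)=0$, and
$\varepsilon$ now denotes $\scrM(p_1,p_2;r,A)\to\foM(p_1,p_2;r)\times T_r$, then
\[
\ev_*\,\varepsilon^![\foM(p_1,p_2;r)\times T_r]=N^A_{p_1p_2r}\,[T_r].
\]
\end{lemma}

\begin{proof}
The left-hand side has dimension $n$, so it is a multiple of $[T_r]$. The Gysin
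map of any point $\zeta\in T_r$ commutes with $\ev_*$ and $\varepsilon^!$, and shows
that the multiple is the number defined using $\zeta$.
\end{proof}

\begin{lemma}
\label{lem:finite}
The sums \eqref{eq:product} are finite, and the product is commutative.
\end{lemma}

\begin{proof}
The set $P\setminus I$ is finite. Fix $p_1,p_2$ and $A$. If
$N^A_{p_1p_2r}\ne0$, then Theorem~\ref{thm:ACGS}(3) determines $\langle r,m\rangle$
for every $m\in\Gamma(X,\ol\shM_X^{\gp})$. By global generation, this leaves at
most one $r$ in each of the finitely many cones. Definition~\ref{def:N} is
symmetric in $p_1$ and $p_2$.
\end{proof}

\section{Associativity}
\label{sec:assoc}

\subsection{The role of the hypotheses}
For a contact order $u$, put $a(u)=0$ in case (N), and
$a(u)=\sum_ia_i\langle u,D_i\rangle$ in case (CY). In both cases,
\[
B(\ZZ)=\{u \mid \text{$u$ is non-negative and $a(u)=0$}\}.
\]
The hypotheses (N) and (CY) are used only through this and the next lemma.

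\begin{lemma}
\label{lem:a}
Let $\bp$ be a tuple of points of $B(\ZZ)$ and let $r\in B(\ZZ)$.
\begin{enumerate}
\item At a geometric point of $\foE(\bp)$, let $q_1,q_2,\ldots$ be the successive
nodes along a path leading away from the root. Then the first non-zero number
among $a(u_{q_1}),a(u_{q_2}),\ldots$, if there is one, is positive.
\item At a geometric point of $\scrM(\bp;r,A)$ with $c_1(A)=0$, let $A''$ be the
class of the far side of a node $q$. Then $c_1(A'')=a(u_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (N), statement (1) is empty. The degrees of $f^*\Theta$ on the components
are all $\ge0$ or all $\le0$, and their sum is $0$. So they vanish, which gives
(2).

In case (CY), a positive multiple of $a$ has the form $\langle\cdot,m\rangle$ with
$m\in\Gamma(\shX,\ol\shM_{\shX})$. Let $\ell_i\in\ol\shM_W\setminus\{0\}$ be the
smoothing parameter of $q_i$, where $W$ is the base log point. The pull-back of
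$m$ vanishes at the generic point of the root. At the generic point of the
component following $q_j$, it therefore equals
$\sum_{i\le j}\langle u_{q_i},m\rangle\ell_i$. This element lies in the sharp
monoid $\ol\shM_W$, which proves (1). For (2), the far side has contact orders
$-u_q$ and $p_j$, $j\in J_q$. Theorem~\ref{thm:ACGS}(3), applied with
$\shL_m=\shO_X(-D_i)$, gives
\[
A''\cdot D_i=\sum_{j\in J_q}\langle p_j,D_i\rangle-\langle u_q,D_i\rangle.
\]
The classes $c_1(\Theta)$ and $c_1(\Theta_{X/S})$ agree on complete curves, and
$a(p_j)=0$. Hence $c_1(A'')=-\sum_ia_i\,A''\cdot D_i=a(u_q)$.
\end{proof}

\subsection{Splitting at a node}
Fix $p_1,p_2,p_3,r\in B(\ZZ)$, a point $\zeta\in T_r$, and $A\in P\setminus I$ with
$c_1(A)=0$. With $\bp=(p_1,p_2,p_3)$, abbreviate
\[
\foE=\foE(\bp),\qquad \foM=\foM(\bp;r),\qquad \scrM_\zeta=\scrM(\bp;r,A)_\zeta.
\]
The stack $\foE$ is integral of dimension $2$. For $\gamma\in A_1(\foE)$ put
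\[
\langle\gamma\rangle=\deg\varepsilon^!\kappa^!\gamma,
\]
the degree being taken on $\scrM_\zeta$. This number depends only on the
restriction of $\gamma$ to an open substack of finite type containing the image
of $\scrM_\zeta$. In particular, it is additive for locally finite sums of cycles.

Let $J$ be $\{1,2\}$ or $\{1,2,3\}$, and let $u$ be any contact order with
$(J,u)\ne(\{1,2,3\},r)$. Put $\bu'=(u,p_3)$ or $\bu'=(u)$ respectively, and
\[
\foD=\foD_{J,u},\qquad \foE'=\foE(\bu'),\qquad \foM'=\foM(\bu';r).
\]
Restriction to the near side gives a morphism $\foD\to\foE'$. In the rest of this
section, the superscript $\ev$ refers to evaluation at $q$.

Consider a decomposition $A=A'+A''$ in $P$; there are finitely many. Put
$\scrM'_\zeta=\scrM(\bu';r,A')_\zeta$. Let $\varepsilon''\colon\scrG\to\foD^{\ev}$ be
the stack of stable lifts \emph{of the far side only}, of class $A''$ and with the
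given value at $q$. Define $\scrH$ by the cartesian rectangle in the diagram
\[
\xymatrix@C=32pt{
\scrH\ar[rr]\ar[d] && \scrG\ar[d]_{\pi}\ar[r]^-{\varepsilon''} & \foD^{\ev}\ar[dl]\\
\scrM'_\zeta\ar[r]^-{\varepsilon'} & \foM'^{\ev}\ar[r]^-{\kappa'} & \foE'^{\ev}
}
\]
in which $\kappa'$ is induced by capping.

\begin{proposition}
\label{prop:split}
The morphism $\pi$ is proper and of Deligne--Mumford type. For
$\gamma\in A_1(\foD)$, put
\[
\xi_{A''}(\gamma)=\pi_*\varepsilon''^!\gamma^{\ev}
\in A_{n+1+c_1(A'')}(\foE'^{\ev}).
\]
Then
\[
\langle\iota_*\gamma\rangle
=\sum_{\substack{A=A'+A''\\ c_1(A'')=a(u)}}
\deg\varepsilon'^!\kappa'^!\,\xi_{A''}(\gamma).
\]
\end{proposition}

\begin{proof}
Let $\scrN=\scrM(X,(\bp_J,-u),A'')$. The morphism
$\scrG\to\foE'^{\ev}\times\scrN$ is a base change of the finite morphism of
Theorem~\ref{thm:ACGS}(4). It factors through the closed substack
$\foE'^{\ev}\times_{\ul S}\scrN$, since the two values at $q$ agree. Thus $\pi$ is
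a proper morphism of the kind considered in \S\ref{sub:chow}.

An object of $\foD\times_{\foE}\foM$ is an object of $\foE$ with two nodes, namely
$q$ and the node $q_0$ of the cap. They are distinct, because
$(J,u)\ne(\{1,2,3\},r)$. The cap is the root, so $q_0$ lies on the near side of
$q$. Hence
\[
\foD\times_{\foE}\foM=\foD\times_{\foE'}\foM'.
\]
On this stack $\kappa^!\gamma=\kappa'^!\gamma$. Indeed, both are given by the Gysin
map of the same divisor of $\Mbf_{|J|+1}\times\Mbf_{6-|J|}$, defined locally by the
smoothing parameter of $q_0$.

By (V2), the stack $\foD\times_{\foE}\scrM_\zeta$ is the disjoint union of the
stacks $\scrH$ over all decompositions of $A$. By Lemma~\ref{lem:a}(2), $\scrH$ is
empty unless $c_1(A'')=a(u)$. Summing over the remaining decompositions, we get
\begin{align*}
\langle\iota_*\gamma\rangle=\deg\varepsilon^!\kappa^!\gamma
&=\sum\deg\varepsilon'^!\varepsilon''^!\kappa'^!\gamma^{\ev}\\
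&=\sum\deg\varepsilon'^!\kappa'^!\varepsilon''^!\gamma^{\ev}
=\sum\deg\varepsilon'^!\kappa'^!\pi_*\varepsilon''^!\gamma^{\ev}.
\end{align*}
The first and last equalities are compatibility with push-forward along $\iota$
and $\pi$. The second is (V2), and the third is commutativity of virtual
pull-backs.
\end{proof}

\begin{corollary}
\label{cor:vanish}
If $J\supseteq\{1,2\}$ and $a(u)>0$, then $\langle\iota_*\gamma\rangle=0$ for every
$\gamma\in A_1(\foD_{J,u})$.
\end{corollary}

\begin{proof}
We have $u\ne r$ since $a(r)=0$, so Proposition~\ref{prop:split} applies. The
classes $\xi_{A''}(\gamma)$ occurring in it have dimension $n+1+a(u)$, whereas
$\dim\foE'^{\ev}\le n+1$ by Proposition~\ref{prop:E}.
\end{proof}

\begin{theorem}
\label{thm:boundary}
For every contact order $u$,
\[
\big\langle\iota_*[\foD_{\{1,2\},u}]\big\rangle=
\begin{cases}
\displaystyle\sum_{A=A'+A''}N^{A''}_{p_1p_2u}\,N^{A'}_{up_3r} & u\in B(\ZZ),\\[2ex]
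0 & u\notin B(\ZZ).
\end{cases}
\]
\end{theorem}

\begin{proof}
Write $\foD=\foD_{\{1,2\},u}$.

\medskip
{\bf Case 1. $a(u)\ne0$.}
If $a(u)>0$, apply Corollary~\ref{cor:vanish}. Suppose $a(u)<0$, and let the prime
divisor $\foV\subset\foE$ be the image of an irreducible component of $\foD$. By
Lemma~\ref{lem:a}(1), the curve at the generic point of this component has a node
$q'$ between the root and $q$ with $a(u_{q'})>0$. Clearly
$J_{q'}\supseteq\{1,2\}$. So $\foV$ is also the image of a component of
$\foD_{J_{q'},u_{q'}}$, and Corollary~\ref{cor:vanish} gives
$\langle[\foV]\rangle=0$. The cycle $\iota_*[\foD]$ is a locally finite
combination of such $[\foV]$.

\medskip
{\bf Case 2. $a(u)=0$ and $u$ is not non-negative.}
The classes $\xi_{A''}([\foD])$ occurring in Proposition~\ref{prop:split} have
dimension $n+1$. They vanish, because $\dim\foE'^{\ev}<n+1$ by
Proposition~\ref{prop:E}.

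\medskip
{\bf Case 3. $u\in B(\ZZ)$.}
Now $\foE'$ is integral, with dense open substack $U=M_{0,4}$. The lift
$m\mapsto y^{\langle u,m\rangle}$ at $q$ identifies $U^{\ev}$ with $U\times T_u$. As
$\foE'^{\ev}$ is smooth over $\foE'$, it is reduced and contains $U\times T_u$ as a
dense open substack. So it is integral of dimension $n+1$. For $c_1(A'')=0$, the
class $\xi_{A''}([\foD])$ is therefore a multiple of $[\foE'^{\ev}]$, and the
multiple can be computed over $U\times T_u$.

By Proposition~\ref{prop:cap} and \eqref{eq:triv}, the part of $\foD^{\ev}$ over
$U\times T_u$ is
\[
U\times\foM(p_1,p_2;u)\times T_u.
\]
Its morphism to $U\times T_u$ is the projection, because $y=e_w/w$ at $q$. Thus over
$U\times T_u$ we have $\scrG=U\times\scrM(p_1,p_2;u,A'')$ and $\pi=\id_U\times\ev$.
Lemma~\ref{lem:degree} gives
\begin{equation}
\label{eq:multiple}
\xi_{A''}([\foD])=N^{A''}_{p_1p_2u}\,[\foE'^{\ev}].
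\end{equation}
By \eqref{eq:kappa} and (V1),
$\deg\varepsilon'^!\kappa'^![\foE'^{\ev}]=N^{A'}_{up_3r}$. The formula now follows
from Proposition~\ref{prop:split}, since $N^{A''}_{p_1p_2u}=0$ when
$c_1(A'')\ne0$.
\end{proof}

\begin{remark}
The open set $U$ contains no capped curve, so it is disjoint from the image of
$\scrM'_\zeta$. A curve in $\scrM'_\zeta$ may well send $q$ to a stratum deeper than
$Z_u^\circ$, and $\foD$ may have many components lying over such curves. We never
have to describe them, because the integrality of $\foE'$ extends
\eqref{eq:multiple} from $U$ to the whole stack.
\end{remark}

\subsection{The WDVV relation}

\begin{proof}[Proof of associativity in Theorem~\ref{thm:main}]
For $A\in P\setminus I$, the coefficient of $t^A\vartheta_r$ in
$(\vartheta_{p_1}\vartheta_{p_2})\vartheta_{p_3}$ is
\begin{equation}
\label{eq:coefficient}
\sum_{u\in B(\ZZ)}\ \sum_{A=A'+A''}N^{A''}_{p_1p_2u}\,N^{A'}_{up_3r}.
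\end{equation}
As the product is commutative, it suffices to show that this is symmetric in
$p_1,p_2,p_3$. If $c_1(A)\ne0$, every term vanishes. So assume $c_1(A)=0$.

Let $\lambda\colon\foE\to\ol M_{0,4}\cong\PP^1$ be the cross-ratio of
$x_1,x_2,x_3,o$. The pull-back of the boundary point $(x_1x_2\,|\,x_3o)$ is a
Cartier divisor on $\foE$. As for any family of pre-stable curves, its local
equation is the product of the smoothing parameters of the nodes separating
$x_1,x_2$ from $x_3,o$. These are the nodes with $J_q=\{1,2\}$. Hence
\[
c_1\big(\lambda^*\shO(1)\big)\cap[\foE]=\sum_u\iota_*[\foD_{\{1,2\},u}],
\]
a locally finite sum over all contact orders. By Theorem~\ref{thm:boundary}, the
number \eqref{eq:coefficient} equals
$\big\langle c_1(\lambda^*\shO(1))\cap[\foE]\big\rangle$. This is unchanged when
$x_1,x_2,x_3$ are permuted.
\end{proof}

\section{The unit}
\label{sec:unit}

\subsection{Constant maps}

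\begin{lemma}
\label{lem:constant}
The number $N^0_{0pr}$ is $1$ if $p=r$, and $0$ otherwise.
\end{lemma}

\begin{proof}
A map in $\scrM(0,p;r,0)_\zeta$ is constant, with image in $Z_r^\circ$, and its
domain is smooth by stability. If such a map exists, then $p\in\sigma_r$, and
Theorem~\ref{thm:ACGS}(3) together with global generation gives $p=r$.

Suppose $p=r$. The stack $\scrM(0,r;r,0)_\zeta$ lies over the open substack of
$\foM(0,r;r)$ where $C$ is smooth and maps into $\shA_{Q_r}$. On this substack, let
$w$ be the coordinate with values $0,1,\infty$ at $x_{\out},x_1,x_2$. The contact
orders and \eqref{eq:trop} force the map to $\shA_{Q_r}$ to be induced, on all of
$C$, by $m\mapsto(e_w/w)^{\langle r,m\rangle}$. So an object of this substack is just
a section $e_w$ of $\shM_W$ with $\alpha(e_w)=0$, and the substack is the standard
log point. The same formula identifies lifts to $X$ with morphisms $\PP^1\to T_r$.
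A lift of class $0$ maps into a fibre of $T_r\to Z_r^\circ$, which is a torus. There
is thus exactly one such lift with value $\zeta$, the constant one. Its deformation
and obstruction spaces are the cohomology groups of
$f^*\Theta(-x_{\out})\cong\shO(-1)^n$, which vanish. Hence $N^0_{0rr}=1$.
\end{proof}

\subsection{Idempotence of $\vartheta_0$}

\begin{lemma}
\label{lem:empty}
Let $r\in B(\ZZ)$, and let $A\ne0$ satisfy $c_1(A)=0$. Then
$\ev\colon\scrM(0,0;r,A)\to T_r$ is not dominant. Consequently $N^A_{00r}=0$.
\end{lemma}

\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:degree}. Suppose
that $\ev$ is dominant.

\medskip
{\bf Step 1. The differential is injective at $x_{\out}$.}
In characteristic zero, we can find a variety $\ul W$ with a morphism to
$\scrM(0,0;r,A)$ such that $\ul W\to T_r$ is \'etale. Give it the induced log
structure. After replacing $W$ by a variety \'etale over it, we may assume that the
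conormal bundle of $x_{\out}$ is trivial and that $\shM_W=\shO_W^\times\oplus Q$, for
a sharp fs monoid $Q$ with $\alpha(Q\setminus\{0\})=0$. Rescale $w$ so that
$e_w\in Q$. The sheaf of log differentials
$\Omega_W=\Omega_{\ul W}\oplus(Q^{\gp}\otimes\shO_W)$ is locally free.

Let $f\colon C^\circ\to X$ be the family over $W$. The points $x_1,x_2$ have contact
order $0$, so we may omit them from the log structure of $C$. We then have an
exact sequence of vector bundles
\begin{equation}
\label{eq:omega}
0\longrightarrow\Omega_W\otimes\shO_C\longrightarrow\Omega_C\longrightarrow
\omega_{C/W}(x_{\out})\longrightarrow0.
\end{equation}
Puncturing does not change $\shM_C^{\gp}$, and the germs it adds are killed by
$\alpha$. So $\Omega_{C^\circ}=\Omega_C$, and $f$ has a differential
$df\colon f^*\Omega_X\to\Omega_C$. By \eqref{eq:constraint},
\[
df(\dlog m)|_{x_{\out}}
=\dlog\zeta(m)+\langle r,\bar m\rangle(\dlog e_w-\dlog w)
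\]
in $\Omega_{\ul W}\oplus(Q^{\gp}\otimes\shO_W)\oplus\shO_W\dlog w$. The component of
this map in $\Omega_{\ul W}$ is an isomorphism, by \S\ref{sub:fan} and because
$\ul W\to T_r$ is \'etale. Hence $\bigwedge^ndf$ vanishes nowhere along $x_{\out}$.

\medskip
{\bf Step 2. The map is constant.}
Fix a closed point of $W$. Let $C_0$ and $V$ be the fibres of $C$ and $\Omega_W$
there, and put $L=f^*\det\Theta|_{C_0}$. Cut $C_0$ at all nodes with $a(u_q)\ne0$.
Let $E$ be the resulting connected subcurve containing $x_{\out}$, and let $q_j$ be
the nodes joining $E$ to the rest of $C_0$. Since $a(r)=0$, Lemma~\ref{lem:a} shows
that the numbers $b_j=a(u_{q_j})$ are positive integers. It also shows that $L$ has
degree $b_j$ on the far side of $q_j$, and degree $0$ on the far side of each node
of $E$. The total degree of $L$ is $0$. In genus zero a line bundle is determined
by its degrees on the components, so
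\[
L|_E\cong\shO_E\Big(-\sum_jb_jq_j\Big),\qquad
\big(L\otimes\omega_{C_0}(x_{\out})\big)\big|_E
\cong\omega_E\Big(x_{\out}+\sum_j(1-b_j)q_j\Big).
\]
The last bundle is a subsheaf of $\omega_E(x_{\out})$, which has no non-zero
sections.

By \eqref{eq:omega}, the restriction of $\bigwedge^ndf$ to $C_0$ is a section of an
extension of $L\otimes\omega_{C_0}(x_{\out})\otimes\bigwedge^{n-1}V$ by
$L\otimes\bigwedge^nV$. Its restriction to $E$ must therefore be a section of
$L|_E\otimes\bigwedge^nV$, and it is non-zero by Step~1. This is possible only if
there are no nodes $q_j$. So $E=C_0$, the bundle $L$ is trivial, and
$\bigwedge^ndf$ is a nowhere vanishing section of $L\otimes\bigwedge^nV$. It follows
that $df$ has rank $n$ and image in $V$ at every point of $C_0$. The relative
differential $f^*\Omega_X\to\omega_{C_0}(x_{\out})$ is then zero, so $f$ is constant
on $C_0$. This contradicts $A\ne0$.
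\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Finiteness and commutativity are Lemma~\ref{lem:finite}, and associativity was
proved in \S\ref{sec:assoc}. Lemmas~\ref{lem:constant} and \ref{lem:empty} give
$\vartheta_0^2=\vartheta_0$. By associativity, the $S_I$-linear operator
$F(x)=x-\vartheta_0x$ on $R_I$ is then idempotent. Let $\fom\subseteq S_I$ be the
ideal generated by the $t^A$ with $A\notin P^\times$. It is nilpotent, because
$P\setminus I$ is finite and such $A$ are not torsion. A stable map with class in
$P^\times$ has class $0$, so Lemma~\ref{lem:constant} gives
$F(R_I)\subseteq\fom R_I$. Thus $F$ is both idempotent and nilpotent, and $F=0$.
\end{proof}

\begin{thebibliography}{ACGS20}

\bibitem[ACGS20]{ACGS0} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert,
\emph{Decomposition of degenerate Gromov--Witten invariants},
Compos.\ Math.\ \textbf{156} (2020), 2020--2075.

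\bibitem[ACGS25]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert,
\emph{Punctured logarithmic maps},
Mem.\ Eur.\ Math.\ Soc.\ \textbf{15} (2025); arXiv:2009.07720.

\bibitem[AW]{AW} D.~Abramovich, J.~Wise,
\emph{Birational invariance in logarithmic Gromov--Witten theory},
Compos.\ Math.\ \textbf{154} (2018), 595--620.

\bibitem[BS]{BS} Y.~Bae, J.~Schmitt,
\emph{Chow rings of stacks of prestable curves I}, with an appendix joint with
J.~Skowera, Forum Math.\ Sigma \textbf{10} (2022), e28; arXiv:2012.09887.

\bibitem[BNR]{BNR} L.~Battistella, N.~Nabijou, D.~Ranganathan,
\emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.

\bibitem[Be]{Be} K.~Behrend,
\emph{Gromov--Witten invariants in algebraic geometry},
Invent.\ Math.\ \textbf{127} (1997), 601--617.

\bibitem[Bu]{Bu} N.~Budur, \emph{Loops and mirrors}, arXiv:2611.14110.

\bibitem[GS]{GS} M.~Gross, B.~Siebert,
\emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

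\bibitem[HHS]{HHS} L.~Herr, D.~Holmes, P.~Spelier,
\emph{Splitting and loop theorems in logarithmic Gromov--Witten theory},
arXiv:2608.24718.

\bibitem[J1]{J1} S.~Johnston,
\emph{Birational invariance in punctured log Gromov--Witten theory},
arXiv:2210.06079.

\bibitem[J2]{J2} S.~Johnston,
\emph{Intrinsic mirror symmetry and Frobenius structure theorem via
Gromov--Witten theory of root stacks}, arXiv:2403.05376.

\bibitem[Ka]{Ka} F.~Kato,
\emph{Log smooth deformation and moduli of log smooth curves},
Internat.\ J.\ Math.\ \textbf{11} (2000), 215--232.

\bibitem[KWY]{KWY} S.~Keel, L.~White, T.~Y.~Yu,
\emph{Log Calabi--Yau mirror symmetry and non-archimedean disks},
arXiv:2411.04067.

\bibitem[KY]{KY} S.~Keel, T.~Y.~Yu,
\emph{The Frobenius structure theorem for affine log Calabi--Yau varieties
containing a torus}, arXiv:1908.09861.

\bibitem[Ko]{Ko} J.~Koll\'ar,
\emph{Rational curves on algebraic varieties}, Springer, 1996.

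\bibitem[KM]{KM} M.~Kontsevich, Yu.~Manin,
\emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry},
Comm.\ Math.\ Phys.\ \textbf{164} (1994), 525--562.

\bibitem[Kr]{Kr} A.~Kresch, \emph{Cycle groups for Artin stacks},
Invent.\ Math.\ \textbf{138} (1999), 495--536.

\bibitem[Ma]{Ma} C.~Manolache, \emph{Virtual pull-backs},
J.\ Algebraic Geom.\ \textbf{21} (2012), 201--245.

\bibitem[Og]{Og} A.~Ogus,
\emph{Lectures on logarithmic algebraic geometry},
Cambridge University Press, 2018.

\bibitem[Ol]{Ol} M.~Olsson,
\emph{Logarithmic geometry and algebraic stacks},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{36} (2003), 747--791.

\bibitem[TY]{TY} H.-H.~Tseng, F.~You,
\emph{A Gromov--Witten theory for simple normal-crossing pairs without log
geometry}, arXiv:2008.04844.

\end{thebibliography}

\end{document}
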